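\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\Conf{{\operatorname{Conf}}}
\def\sgn{{\operatorname{sgn}}}

\title[Sharp stability via highest weight vectors]
{Sharp stability for configuration spaces in $\RR^d$ via highest weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Hersh and Reiner that the $S_n$-representation on $H^{i(d-1)}(\Conf(n,\RR^d))$ stabilizes sharply at $n=3i$ for odd $d$, and at $n=3i+1$ for even $d$.

The irreducible constituents are counted by highest weight vectors in a free Poisson algebra. Past the stated value of $n$, counting letters shows that every such vector is divisible by the first variable. At that value, one explicit vector for each parity of $d$ proves sharpness.
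\end{abstract}

\maketitle

\section{Introduction}

Representation stability, introduced by Church and Farb \cite{CF}, describes how the irreducible decompositions in a sequence $\{V_n\}$ of $S_n$-representations depend on $n$. Write $V^\lambda$ for the irreducible indexed by a partition $\lambda$, and set $\lambda^+:=(\lambda_1+1,\lambda_2,\lambda_3,\ldots)$. The sequence {\it stabilizes beyond $n_0$} if, for every $n\geq n_0$,
\begin{equation}
\label{rule}
V_n\cong\bigoplus_{|\lambda|=n}(V^\lambda)^{\oplus c_\lambda}
\quad\text{implies}\quad
V_{n+1}\cong\bigoplus_{|\lambda|=n}(V^{\lambda^+})^{\oplus c_\lambda}.
\end{equation}
It {\it stabilizes sharply at $n_0$} if no smaller integer has this property.

The basic example is the cohomology\footnote{We use complex coefficients. Rational coefficients give the same multiplicities.} of the space
$$
\Conf(n,X):=\{(p_1,\ldots,p_n)\in X^n: p_a\neq p_b\text{ whenever }a\neq b\},
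$$
on which $S_n$ acts by relabeling points. When $X$ is a connected orientable $d$-manifold with finite-dimensional cohomology, Church \cite{Church} proved that $H^j(\Conf(n,X))$ stabilizes beyond $2j$ if $d\geq3$, and beyond $4j$ if $d=2$. Hersh and Reiner found the exact threshold for $X=\RR^d$. Throughout, fix $d\geq2$ and put
$$
\epsilon:=\begin{cases}0&\text{ for $d$ odd},\\ 1&\text{ for $d$ even}.\end{cases}
$$

\begin{thm}[{Hersh and Reiner \cite[Thm.~1.1]{HR}}]
\label{main}
The cohomology of $\Conf(n,\RR^d)$ is zero in degrees not divisible by $d-1$. For each $i\geq1$, the sequence $\{H^{i(d-1)}(\Conf(n,\RR^d))\}$ stabilizes sharply at $n=3i+\epsilon$.
\end{thm}

The proof in \cite{HR} starts from the character formulas of Sundaram and Welker \cite{SW}. It reduces the theorem to bounds on certain generating representations, by refining a lemma of Hemmer \cite{Hemmer} based on the Pieri rule. It then obtains those bounds from estimates for products and plethysms of symmetric functions, from the description of the Lie character as an induced character, and from two plethysm identities of Littlewood. For even $d$, a second proof is contained in the theorem of Hersh and Sundaram \cite{HS} on rank-selected homology of partition lattices. It keeps the same reduction and bounds the generators by applying Young symmetrizers to ribbon bases. Related stability theorems appear in \cite{FW,Rapp}.

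Our proof needs neither this reduction nor any computation with characters. It quotes two classical facts, reviewed in Section~\ref{review}: Cohen's description of the homology of $\Conf(n,\RR^d)$, which takes the place of the Sundaram--Welker formulas, and Schur--Weyl duality. Together they say that multiplicities count highest weight vectors among expressions with $i$ brackets and $n$ letters taken from $x_1,x_2,\ldots$. The argument then consists of three observations, proved in Section~\ref{bounding}.

\begin{itemize}
\item In a highest weight vector, all but at most $2i$ of the letters are $x_1$.
\item At most $i+\epsilon$ copies of $x_1$ fit inside the brackets. So for $n>3i+\epsilon$, one can factor out $x_1$.
\item For $n=3i+\epsilon$ there is a highest weight vector that uses $x_1$ and $x_2$ equally often. For odd $d$ it is
$$
\big(x_1[x_2,x_3]+x_2[x_3,x_1]+x_3[x_1,x_2]\big)^i.
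$$
\end{itemize}

\noindent
Section~\ref{proof} deduces the theorem, along with the finer bound of \cite{HR} for individual multiplicities.

The two numbers $2i$ and $i+\epsilon$ are the ones found in \cite{HR}, and the contribution here is the direct route to them and from them to the theorem. Proving stability by multiplying highest weight vectors is familiar from the study of plethysm; see Brion \cite{Brion} and de Boeck, Paget and Wildon \cite{dBPW}. Section~\ref{remarks} records some further precedents.

\section{Review}
\label{review}

\subsection{Homology of configurations in $\RR^d$}

Let $U$ be the vector space with basis $x_1,x_2,\ldots$, whose members we call {\it letters} and place in degree $0$. Let $L$ be the free graded Lie algebra on $U$ with bracket of degree $d-1$. Thus $|[u,v]|=|u|+|v|+d-1$, and the only relations are antisymmetry and the Jacobi identity,
$$
[u,v]=-s\,[v,u],\qquad [u,[v,w]]=[[u,v],w]+s\,[v,[u,w]],
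$$
where $s=(-1)^{(|u|+d-1)(|v|+d-1)}$. The iterated brackets of letters, or {\it Lie monomials}, span $L$. Write $L=U\oplus L'$, with $L'$ spanned by the Lie monomials having at least two letters. The two-letter part of $L'$ is subject only to $[x_a,x_b]=(-1)^d[x_b,x_a]$. It therefore has a basis consisting of the $[x_a,x_b]$ with $a<b$ for odd $d$, and with $a\leq b$ for even $d$.

Let $P$ and $Q$ be the free graded-commutative algebras on the graded vector spaces $L$ and $L'$. Then
\begin{equation}
\label{polynomial}
P=Q[x_1,x_2,\ldots]
\end{equation}
is an ordinary polynomial ring over $Q$. Its variables are the letters standing outside all brackets. A {\it monomial} of $P$ is a product of Lie monomials. Let $P^i_n$ be the span of the monomials with $i$ brackets and $n$ letters, counted with repetition. For example, $x_1^2\,[x_1,x_2]\,[x_3,[x_1,x_2]]$ lies in $P^3_7$.

\begin{thm}[Cohen \cite{Cohen}]
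\label{cohen}
The homology of $\Conf(n,\RR^d)$ is concentrated in degrees divisible by $d-1$, and there are isomorphisms, natural in $U$,
$$
H_{i(d-1)}(\Conf(n,\RR^d))\otimes_{S_n}U^{\otimes n}\cong P^i_n.
$$
\end{thm}

\noindent
This is the standard identification of the homology of the little $d$-cubes operad with the Poisson operad whose bracket has degree $d-1$. We have stated it for the free algebra on $U$, which is $P$. See also \cite[\S1.3]{GJ}, \cite[\S13.3]{LV} and \cite{Sinha}.

\subsection{Highest weight vectors}

A monomial has {\it weight} $\lambda=(\lambda_1,\lambda_2,\ldots)$ if each letter $x_a$ occurs in it $\lambda_a$ times, inside or outside brackets. For $a<b$, the {\it raising operator} $E_{ab}$ sends a monomial to the sum of all results of changing one occurrence of $x_b$ into $x_a$. It is a degree $0$ derivation of the product in $P$, and it preserves $Q$.

\begin{defn}
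Let $W^i_\lambda$ be the space of elements of $P$ that have $i$ brackets, have weight $\lambda$, and are killed by every $E_{ab}$ with $a<b$. These are the {\it highest weight vectors}.
\end{defn}

Let $V$ be a finite-dimensional $S_n$-representation. By Schur--Weyl duality \cite[\S6.1, \S15.3]{FH}, the weight $\lambda$ vectors of $V\otimes_{S_n}U^{\otimes n}$ killed by all raising operators form a space whose dimension is the multiplicity of $V^\lambda$ in $V$ when $\lambda$ is a partition of $n$, and is zero otherwise. (Each weight involves finitely many letters, so this is the usual finite-dimensional statement.) Representations of $S_n$ are self-dual, so homology and cohomology have the same multiplicities. Hence $W^i_\lambda=0$ unless $\lambda$ is a partition, and for $\lambda$ a partition of $n$,
\begin{equation}
\label{multiplicity}
\dim W^i_\lambda=\text{the multiplicity of $V^\lambda$ in }H^{i(d-1)}(\Conf(n,\RR^d)).
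\end{equation}

\section{Bounding the highest weight vectors}
\label{bounding}

We first count the letters that can occur inside brackets.

\begin{lem}
\label{count}
A nonzero monomial of $Q$ with $i$ brackets has at most $2i$ letters, and at most $i+\epsilon$ of them equal $x_1$.
\end{lem}

\begin{proof}
Each factor is a Lie monomial with $k\geq1$ brackets and $k+1\leq2k$ letters, which gives the first bound. Such a factor contains at most $k$ copies of $x_1$, unless $x_1$ is its only letter. Put $z:=[x_1,x_1]$. For odd $d$ we have $z=0$, so there is no exceptional factor. For even $d$, the Jacobi identity gives $3[x_1,z]=0$ and antisymmetry gives $[z,z]=0$, so the only possible exceptional factor is $z$. It has odd degree, so it occurs at most once, and it contributes one extra copy of $x_1$.
\end{proof}

\begin{prop}
\label{divide}
Let $\lambda$ be any weight.
\begin{enumerate}
\item[(a)] If $W^i_\lambda\neq0$, then $\lambda_1\geq|\lambda|-2i$.
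\item[(b)] Multiplication by $x_1$ is an injection $W^i_\lambda\to W^i_{\lambda^+}$. It is a bijection if $\lambda_1\geq i+\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), take a nonzero $v\in W^i_\lambda$ and use \eqref{polynomial} to write
$$
v=x_1^kq+(\text{lower powers of the variable }x_1),\qquad 0\neq q\in Q[x_2,x_3,\ldots].
$$
For $b>1$, the operator $E_{1b}$ is the sum of $x_1\,\partial/\partial x_b$ and an operator acting only on the coefficients in $Q$. So the coefficient of $x_1^{k+1}$ in $E_{1b}v=0$ is $\partial q/\partial x_b$. All these derivatives vanish, so $q\in Q$. Since $q$ has $i$ brackets and $|\lambda|-k$ letters, Lemma~\ref{count} gives $|\lambda|-2i\leq k\leq\lambda_1$.

For (b), multiplication by $x_1$ is injective on $P$ by \eqref{polynomial}, and it commutes with the raising operators because they kill $x_1$. Thus $x_1v$ is a highest weight vector exactly when $v$ is. If $\lambda_1\geq i+\epsilon$, then a nonzero monomial with $i$ brackets and weight $\lambda^+$ has more than $i+\epsilon$ copies of $x_1$. By Lemma~\ref{count}, one of them stands outside the brackets. So every element of $W^i_{\lambda^+}$ is divisible by $x_1$.
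\end{proof}

The next result supplies the vectors needed for sharpness.

\begin{prop}
\label{witness}
For $i\geq1$, one has $W^i_\lambda\neq0$ for the following partition of $3i+\epsilon$:
$$
\lambda=\begin{cases}(i,i,i)&\text{ for $d$ odd},\\ (i+1,i+1,1^{i-1})&\text{ for $d$ even}.\end{cases}
$$
\end{prop}

\begin{proof}
For odd $d$, the expression
$$
D:=x_1[x_2,x_3]+x_2[x_3,x_1]+x_3[x_1,x_2]
$$
is multilinear and alternating in $x_1,x_2,x_3$. Changing one of these letters into an earlier one gives zero, so every raising operator kills $D$. Hence $D^i\in W^i_{(i,i,i)}$. The coefficient of $x_1^i$ in $D^i$ is $[x_2,x_3]^i$, which is nonzero because $[x_2,x_3]$ is a basis element of $L'$ of even degree.

For even $d$, put $\theta(u):=x_1[x_2,u]-x_2[x_1,u]$ for $u\in U$. Changing the displayed $x_2$ into $x_1$ gives zero, so $E_{ab}\,\theta(u)=\theta(E_{ab}u)$ for all $a<b$. Define
$$
v:=\sum_{w\in S_{i+1}}\sgn(w)\;x_{w(1)}\,\theta(x_{w(2)})\cdots\theta(x_{w(i+1)}).
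$$
This has $i$ brackets and weight $(i,i)+(1^{i+1})=\lambda$. The raising operators act only on the arguments $x_{w(1)},\ldots,x_{w(i+1)}$, and the sum is multilinear and alternating in these, so again they kill $v$. Only terms with $w(1)=1$ contribute to the coefficient of $x_1^{i+1}$. Two-letter brackets have odd degree and anticommute, so this coefficient is
$$
i!\;[x_2,x_2]\,[x_2,x_3]\cdots[x_2,x_{i+1}].
$$
It is nonzero, since its factors are distinct basis elements of $L'$.
\end{proof}

\begin{ex}
For $d=2$ and $i=1$, one has
$$
v=x_1^2[x_2,x_2]-2x_1x_2[x_1,x_2]+x_2^2[x_1,x_1].
$$
It accounts for the last summand of $H^1(\Conf(4,\RR^2))\cong V^{(4)}\oplus V^{(3,1)}\oplus V^{(2,2)}$.
\end{ex}

\section{Proof of Theorem~\ref{main}}
\label{proof}

Here is the statement once more.

\vskip.1in
\noindent
{\bf Theorem~\ref{main}.}
{\it The cohomology of $\Conf(n,\RR^d)$ is zero in degrees not divisible by $d-1$. For each $i\geq1$, the sequence $\{H^{i(d-1)}(\Conf(n,\RR^d))\}$ stabilizes sharply at $n=3i+\epsilon$.}
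\vskip.1in

\begin{proof}
Theorem~\ref{cohen} gives the vanishing. Let $n\geq3i+\epsilon$, and suppose that $W^i_\mu\neq0$ with $|\mu|=n+1$. By Proposition~\ref{divide}(a),
$$
\mu_1\geq n+1-2i>i+\epsilon.
$$
So $\mu=\lambda^+$ for a weight $\lambda$ with $\lambda_1\geq i+\epsilon$, and $W^i_\mu=x_1W^i_\lambda$ by Proposition~\ref{divide}(b). The injection
$$
\bigoplus_{|\lambda|=n}W^i_\lambda\;\overset{x_1}{\longrightarrow}\;\bigoplus_{|\mu|=n+1}W^i_\mu
$$
is therefore an isomorphism, carrying weight $\lambda$ to weight $\lambda^+$. By \eqref{multiplicity}, this is the rule \eqref{rule}.

By Proposition~\ref{witness}, the representation for $n=3i+\epsilon$ contains an irreducible whose first two rows have equal length. Its shape is not $\lambda^+$ for any partition $\lambda$, so \eqref{rule} fails for $n=3i+\epsilon-1$.
\end{proof}

Proposition~\ref{divide} also contains the refinement \cite[Thm.~5.1]{HR}.

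\begin{cor}
The multiplicity of $V^{(n-|\nu|,\nu)}$ in $H^{i(d-1)}(\Conf(n,\RR^d))$ is zero if $|\nu|>2i$, and is independent of $n$ for $n\geq|\nu|+i+\epsilon$.
\end{cor}

\begin{proof}
These are parts (a) and (b) of Proposition~\ref{divide} for $\lambda=(n-|\nu|,\nu)$.
\end{proof}

\section{Further remarks}
\label{remarks}

\subsection{Comparison with the original proof}

The bigraded pieces of $Q$ are Schur--Weyl dual to the generating representations $\widehat{\operatorname{Lie}}{}^i_m$ and $\widehat{\operatorname{W}}{}^i_m$ of \cite{HR}, and Lemma~\ref{count} corresponds to \cite[Prop.~2.8, Thm.~4.4(d)]{HR}. Sharpness there also comes from products of $i$ two-letter brackets, whose characters are decomposed completely using Littlewood's identities. Working with vectors lets one check a single coefficient instead, and it realizes the stabilization by an explicit isomorphism of multiplicity spaces.

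\subsection{Other precedents}

Viewing such sequences as equivariant modules over $\CC[x_1,x_2,\ldots]$ is the approach of Sam and Snowden \cite{SS}. The two parts of Proposition~\ref{divide} play the roles of the {\it weight} and the {\it stability degree} of Church, Ellenberg and Farb \cite{CEF}, who bound the stable range by the sum of these invariants. Knudsen \cite{Knudsen} proves homological stability for unordered configuration spaces by a similar comparison of the number of letters in a monomial with its degree.

\end{document}
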